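# A short proof of the maximum principle for variable-step BDF2, without a step-ratio restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Tang and Zhou proved that the variable-step BDF2 scheme for the Allen–Cahn equation preserves the bound $|u|\le1$ and converges at second order in the maximum norm. They assume a step-size condition and step ratios below $1+\sqrt2$. We deduce both theorems, under their exact hypotheses, from one positivity lemma whose proof takes a few lines. No convolution kernels or Grönwall inequality are needed. The same proof removes the ratio restriction: the condition $\tau_n\le 1/(8+16\varepsilon^2h^{-2})$ suffices on every time mesh.

## 1. Setting and results

Consider the Allen–Cahn equation
$$U_t=\varepsilon^2\Delta U+U-U^3$$
on a square with periodic boundary conditions. On a uniform periodic grid of width $h$, put
$$(Av)_i=\frac{\varepsilon^2}{h^2}\sum_{j\sim i}(v_j-v_i),\qquad L=2+\frac{4\varepsilon^2}{h^2},$$
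where $j$ runs over the four neighbours of the node $i$. Products and inequalities of grid functions are pointwise, and $\|\cdot\|$ is the maximum norm.

Let $0=t_0<\dots<t_N=T$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max_n\tau_n$. Set $r_1=0$ and $r_n=\tau_n/\tau_{n-1}$ for $n\ge2$, and define
$$\theta_n=\frac{r_n}{1+r_n},\qquad a_n=\frac{1+2r_n}{\tau_n(1+r_n)},\qquad b_n=\frac{r_n^2}{\tau_n(1+r_n)}.$$
With $\partial v^n=(v^n-v^{n-1})/\tau_n$, the BDF2 operator is
$$Dv^n=a_n(v^n-v^{n-1})-b_n(v^{n-1}-v^{n-2})=\partial v^n+\theta_n(\partial v^n-\partial v^{n-1}).\tag{1}$$
Since $b_1=\theta_1=0$, the first step is backward Euler. The scheme is
$$Du^n=Au^n+u^n-(u^n)^3,\qquad 1\le n\le N.\tag{2}$$

### Known results

The main theorem of Liao, Tang and Zhou [1, Theorem 4.1] says that $\|u^0\|\le1$ implies $\|u^n\|\le1$ for all $n$, provided that $r_n<1+\sqrt2$ and
$$L\tau_n\le\frac{(1-\eta)\big((1+2r_n)\eta-r_n^2\big)}{\eta^2(1+r_n)}\qquad(1\le n\le N).\tag{A}$$
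Here $\eta=2r_s^2/(1+r_s)^2\in[\frac12,1)$, where $r_s\in[1,1+\sqrt2)$ bounds the step ratios. Under the same hypotheses, for smooth $U$, they prove [1, Theorem 5.1] that
$$\|U(t_n)-u^n\|\le \frac{Ct_n}{1-\eta}\exp\Big(\frac{4t_n}{1-\eta}\Big)(\tau^2+h^2),\tag{3}$$
with $C$ independent of the steps and their ratios.

Their proof rewrites $D$ as a convolution over the whole history, a technique called kernel recombination. It bounds a family of matrices built from the new kernels and runs an induction on two reformulations of the scheme. The error estimate also requires complementary kernels and a special Grönwall inequality.

The later variable-step proofs that I know of, by Hou, Ju and Qiao [2] and by Zhang, Fu, Lan and Xie [3], treat linearly implicit schemes. They use the same recombination and the same bound $1+\sqrt2$. For constant steps, positivity and monotonicity of BDF2 with a suitable starting step go back to Hundsdorfer [4] and to Hundsdorfer, Ruuth and Spiteri [5]. For ordinary differential equations, Li and Liao [6] proved stability of BDF2 on arbitrary meshes, using orthogonal convolution kernels.

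### Results of this paper

Besides (A), we consider a condition that allows arbitrarily large ratios:
$$\tau<1\qquad\text{and}\qquad 4L\theta_n\tau_n\le1\quad(1\le n\le N).\tag{B}$$
Since $\theta_n<1$, every mesh with $\tau\le1/(4L)$ satisfies (B).

**Theorem 1 (maximum principle).** *Assume (A) for some $\eta\in[\frac12,1)$, or assume (B). Then (2) is uniquely solvable, and $\|u^0\|\le1$ implies $\|u^n\|\le1$ for all $n$.*

**Theorem 2 (convergence).** *Assume (A) or (B), as in Theorem 1. Let $U$ be a smooth solution with $|U(\cdot,0)|\le1$, and let $u^0=U(\cdot,0)$ on the grid. Put $\lambda=1/(1-\tau)$ and*
$$M_2=\sup|U_{tt}|,\qquad M_3=\sup|U_{ttt}|,\qquad M_4=\sup|U_{xxxx}|+\sup|U_{yyyy}|.$$
*Then*
$$\|U(t_n)-u^n\|\le e^{\lambda t_n}\Big[M_2\tau_1\tau+\lambda t_n\Big(\frac{M_3}{3}\tau^2+\frac{\varepsilon^2M_4}{12}h^2\Big)\Big].\tag{4}$$
*Under (A), the right side is at most $Ct_ne^{8t_n/3}(\tau^2+h^2)$, with $C$ depending only on $\varepsilon,M_2,M_3,M_4$. In particular, (3) holds.*

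The main contribution is the proof, which uses only three consecutive time levels and gives both theorems from one lemma. Two consequences also appear to be new.

- The ratio bound $1+\sqrt2$, whose optimality is left open in [1], is unnecessary for both theorems.
- The constants in the error bound do not depend on the ratios. For $r_s=2$, for example, the factor $9e^{36t_n}$ in (3) becomes $e^{8t_n/3}$.

Two ideas are borrowed. Under (A), the inequalities we propagate, $1\pm u^n\ge\eta(1\pm u^{n-1})$, are equivalent to the invariant $\|u^n-\eta u^{n-1}\|\le1-\eta$ of [1]. Similar combinations occur in [5]. We read the invariant as a bound on the ratio of successive terms, as in the classical Riccati substitution for three-term recurrences. This makes the sums over the history unnecessary. No result of [1]–[6] is used below.

## 2. Proof of the maximum principle

### The step condition

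All we need from the mesh is that $\tau<1$ and that there are positive numbers $\eta_0,\dots,\eta_N$ with
$$a_n+b_n-\frac{b_n}{\eta_{n-1}}\ \ge\ \eta_n(a_n+L)\qquad(1\le n\le N).\tag{C}$$

*Under (A), take $\eta_n=\eta$.* Condition (A) reads $L\eta^2\le(1-\eta)(a_n\eta-b_n)$, which is exactly (C). Since $\frac12\le\eta<1$, it also gives
$$L\tau_n\le\frac{1+2r_n-r_n^2}{1+r_n}=1+\frac{r_n(1-r_n)}{1+r_n}\le\frac54,\qquad\text{so}\quad\tau\le\frac58.\tag{5}$$

*Under (B), take $\eta_0=1$ and $\eta_n=1/(1+2L\tau_n)$.* The left side of (C) is then $a_n-2L\theta_n$. Since $a_n\tau_n=1+\theta_n$,
$$(1+2L\tau_n)(a_n-2L\theta_n)=a_n+L+L(1-4L\theta_n\tau_n)\ge a_n+L,$$
which is (C).

In both cases $a_n\ge1/\tau_n>1$.

### The positivity lemma

**Lemma.** *Assume $\tau<1$ and (C), and fix $1\le n\le N$. Let grid functions $p^k,c^k$ satisfy $p^0\ge0$ and*
$$Dp^k-Ap^k+c^kp^k\ge0,\qquad c^k\ge-1\qquad(1\le k\le n).$$
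*If $c^k\le2$ for $k<n$, then $p^n\ge0$.*

**Proof.** Put $p^{-1}=0$. Suppose that $1\le k\le n$ and $p^{k-1}\ge\eta_{k-1}p^{k-2}\ge0$, as is true for $k=1$. By (1), this hypothesis and (C),
$$
\begin{aligned}
(a_k+c^k)p^k-Ap^k&\ge(a_k+b_k)p^{k-1}-b_kp^{k-2}\\
&\ge\Big(a_k+b_k-\frac{b_k}{\eta_{k-1}}\Big)p^{k-1}\ \ge\ \eta_k(a_k+L)p^{k-1}\ \ge\ 0.
\end{aligned}\tag{6}
$$
At a node where $p^k$ is smallest we have $Ap^k\ge0$. Since $a_k+c^k>0$, it follows that $p^k\ge0$. If $k=n$, we are done.

If $k<n$, then $c^k\le2$, and $p^k\ge0$ gives $-Ap^k\le4\varepsilon^2h^{-2}p^k$. So the left side of (6) is at most $(a_k+L)p^k$. Hence $p^k\ge\eta_kp^{k-1}\ge0$, and the induction continues. ∎

The lemma needs no upper bound on the last coefficient $c^n$. This lets us apply it directly to the nonlinear scheme.

### Proof of Theorem 1

Step $n$ of (2) has the form $(a_n-1)v-Av+v^3=g$, with $g$ known. Since $a_n>1$ and $-A$ is symmetric positive semidefinite, the left side is the gradient of a strongly convex function. So there is exactly one solution.

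Suppose that $\|u^k\|\le1$ for $k<n$. By (2), $p^k=1-u^k$ satisfies
$$Dp^k-Ap^k+c^kp^k=0,\qquad c^k=u^k(1+u^k).$$
Here $c^k\ge-\frac14$ for every $k$, and $c^k\le2$ for $k<n$. The lemma gives $u^n\le1$. Since $-u$ also solves (2), we likewise get $u^n\ge-1$. Induction on $n$ completes the proof. ∎

## 3. Proof of the error estimate

We use the lemma to compare the error with an explicit function of time.

**The error equation.** Let $U^n$ be the restriction of $U(\cdot,t_n)$ to the grid, and let $e^n=U^n-u^n$. Then $e^0=0$ and
$$De^n-Ae^n+c^ne^n=\rho^n,\qquad c^n=(U^n)^2+U^nu^n+(u^n)^2-1,$$
where
$$\rho^n=\big(DU^n-U_t(t_n)\big)-\big(AU^n-\varepsilon^2\Delta U(t_n)\big).$$
The classical parabolic maximum principle gives $|U|\le1$, and Theorem 1 gives $|u^n|\le1$. Hence $-1\le c^n\le2$.

The quantity $DU^n$ is the derivative at $t_n$ of the quadratic interpolant of $U$ at $t_{n-2},t_{n-1},t_n$, or of the linear interpolant if $n=1$. By the interpolation remainder formula, its error is at most $\frac16M_3\tau_n(\tau_n+\tau_{n-1})$ for $n\ge2$, and at most $\frac12M_2\tau_1$ for $n=1$. Adding the Taylor remainder of the five-point Laplacian gives
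$$\|\rho^1\|\le R+S,\qquad\|\rho^n\|\le R\quad(n\ge2),$$
where
$$R=\tfrac13M_3\tau^2+\tfrac1{12}\varepsilon^2M_4h^2,\qquad S=\tfrac12M_2\tau_1.$$

**The barrier.** Define scalar sequences by $G^0=1$, $z^0=0$ and
$$G^n=\prod_{k=1}^n\frac1{1-\tau_k},\qquad z^n=\sum_{k=1}^n2^{1-k}\tau_k\le2\tau.$$
Then $\partial G^n=G^n$, which increases with $n$, and $\partial z^n=2^{1-n}$. The second form of (1) gives
$$DG^n\ge G^n,\qquad Dz^n=(1-\theta_n)2^{1-n}\ge0,\qquad Dz^1=1.$$
Therefore the nonnegative, spatially constant function
$$y^n=Sz^n+(R+2\tau S)(G^n-1)$$
satisfies
$$Dy^n-Ay^n+c^ny^n\ \ge\ Dy^n-y^n\ \ge\ R+S\,Dz^n\ \ge\ \|\rho^n\|.$$
The lemma, applied to $y\pm e$, yields
$$\|e^n\|\le y^n\le2\tau S\,G^n+R(G^n-1).$$
Since $(1-\tau_k)^{-1}\le1+\lambda\tau_k$, we have $G^n\le e^{\lambda t_n}$ and $G^n-1\le\lambda t_ne^{\lambda t_n}$. This proves (4).

Under (A), inequality (5) gives $\lambda\le\frac83$ and $\tau\le 5h^2/(16\varepsilon^2)$. Thus $\tau_1\tau\le5t_nh^2/(16\varepsilon^2)$, and the last assertion of Theorem 2 follows. ∎

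## 4. Remarks on the step conditions

**Comparison.** The table gives the largest value of $L\tau_n$ that each condition allows at a step where the maximal ratio is attained.

| ratio | condition (A) | condition (B) |
|---|---|---|
| $1$ | $1/2$ | $1/2$ |
| $2$ | $1/48$ | $3/8$ |
| $r\ge1+\sqrt2$ | no step allowed | $(1+r)/(4r)$ |

At steps with $r_n<1$, condition (A) can be the weaker one, which is why we keep both. Both theorems, apart from the last assertion of Theorem 2, hold on any mesh satisfying $\tau<1$ and (C).

**The constant in (B) is sharp.** The right side of $4L\theta_n\tau_n\le1$ cannot be replaced by a larger absolute constant.

To see this, take a uniform step $\tau\in(\frac14,1)$ and constant data $u^0=1-\delta$. The solution is constant in space and, by the implicit function theorem, smooth in $\delta$. For each fixed $n$ we have $u^n=1-\delta w^n+O(\delta^2)$, where $w^0=1$ and $Dw^n=-2w^n$. Thus
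$$(3+4\tau)w^n-4w^{n-1}+w^{n-2}=0\qquad(n\ge2).$$
The discriminant $4-16\tau$ is negative, so $w$ oscillates and $w^n<0$ for some $n$. For that $n$ and small $\delta>0$, we get $u^n>1$. On this mesh
$$4L\theta_n\tau_n\le(4+8\varepsilon^2h^{-2})\tau,$$
which is arbitrarily close to $1$ when $\tau$ is close to $\frac14$ and $\varepsilon/h$ is small. We do not claim sharpness for each fixed value of $\varepsilon/h$.

## Appendix: the energy law

The remaining theorem of [1], Theorem 3.1, is independent of the above and already has a short proof. For completeness we give that argument in condensed form, with no claim of novelty.

Let $|\cdot|_2$ be the Euclidean norm, write $s^n=\partial u^n$, and choose any $r_{N+1}\ge0$. Put
$$E(v)=-\tfrac12v\cdot Av+\tfrac14\sum_i(1-v_i^2)^2,\qquad \widehat E^n=E(u^n)+\tfrac12\theta_{n+1}\tau_n|s^n|_2^2,$$
with $\widehat E^0=E(u^0)$. The scheme reads $Du^n=-\nabla E(u^n)$, and $E+\frac12|\cdot|_2^2$ is convex. Hence
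$$E(u^n)-E(u^{n-1})\le-\tau_n\,Du^n\cdot s^n+\tfrac12\tau_n^2|s^n|_2^2.$$
Insert $Du^n=(1+\theta_n)s^n-\theta_ns^{n-1}$ and, for $n\ge2$, use
$$2\tau_n\,s^n\cdot s^{n-1}\le r_n\tau_n|s^n|_2^2+\tau_{n-1}|s^{n-1}|_2^2.$$
This gives
$$\widehat E^n-\widehat E^{n-1}\le-\frac{\tau_n}2\Big(\frac{2+4r_n-r_n^2}{1+r_n}-\frac{r_{n+1}}{1+r_{n+1}}-\tau_n\Big)|s^n|_2^2.$$
So $\widehat E^n\le\widehat E^{n-1}$ whenever the bracket is nonnegative, as is assumed in [1, Theorem 3.1].
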